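\documentclass[11pt]{amsart}

\newcommand{\U}{\mathcal U}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title[Complete regularity by bisection]{Complete regularity of regular paratopological groups follows by bisection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Urysohn-type theorem of Banakh and Ravsky on normal quasi-uniformities, which implies that regular paratopological groups are completely regular. Starting from a characteristic function, we repeatedly average the current function with its supremum over a smaller ball. One chain of inequalities shows that each step halves the error. No dyadic family of sets and no metrization lemma is needed.
\end{abstract}

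\maketitle

Must a regular paratopological group be completely regular? This question (see \cite[Question 1.2]{Rav}, \cite[Problem 1.3.1]{AT}, \cite[Problem 2.1]{Tka}) waited several decades for the positive answer given by Banakh and Ravsky \cite{BR}. They introduced normal quasi-uniformities and proved a version of Urysohn's Lemma for them, which is Theorem~\ref{main} below.

The proofs known to us all pass through a family indexed by the dyadic rationals. In \cite{BR} a product of entourages is attached to each binary expansion, and two products are compared by a case analysis of the digits. A second proof by the same authors \cite{BR2} builds a quasi-pseudometric from balanced products of entourages. The extension to gyrogroups by Jin and Xie \cite{JX} constructs dyadic neighborhoods by induction on the denominator, treating even and odd numerators separately.

In this note the construction and ordering of such a family are replaced by the recursion \eqref{rec} and the single line \eqref{key}. The proof uses only the definitions and the nested interval principle. For paratopological groups, half of it is enough (Remark~\ref{direct}). All theorems and corollaries below are due to Banakh and Ravsky; our contribution is the proof of Theorem~\ref{main}. The ideas it shares with earlier work are listed in Remark~\ref{credit}.

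We first fix the terminology (see \cite{FL} for background). The closure and the interior of a set $A$ are written $\overline A$ and $A^\circ$. An {\em entourage} on a set $X$ is a reflexive relation $U\subset X\times X$. For $x\in X$ and $A\subset X$ we put
$$B(x;U)=\{y:(x,y)\in U\},\qquad B(A;U)=\bigcup_{a\in A}B(a;U).$$
The composition $UV$ and the inverse $U^{-1}$ are determined by $B(x;UV)=B(B(x;U);V)$ and $U^{-1}=\{(y,x):(x,y)\in U\}$. A {\em quasi-uniformity} is a filter $\U$ of entourages in which every member contains $VV$ for some $V\in\U$. It is a {\em uniformity} if it is closed under inverses. It {\em generates} the topology of a space $X$ if the balls $B(x;U)$, $U\in\U$, form a neighborhood base at each point $x$.

\begin{definition}[\cite{BR}]
Let $X$ be a topological space. We call a quasi-uniformity $\U$ on $X$ {\em normal} if, whenever $C\subset X$ and $U\in\U$, the set $\overline{B(C;U)}$ is a neighborhood of every point of $\overline C$. If some normal quasi-uniformity generates the topology of $X$, then $X$ is {\em normally quasi-uniformizable}.
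\end{definition}

In the next theorem $\U$ need not generate the topology, and no separation axiom is assumed.

\begin{theorem}\label{main}
Let $\U$ be a normal quasi-uniformity on a topological space $X$, let $A\subset X$ and let $U\in\U$. Then some continuous function $f:X\to[0,1]$ vanishes on $A$ and satisfies $f^{-1}\big([0,1)\big)\subset\overline{B(A;U)}^\circ$.
\end{theorem}

\begin{proof}
{\em Bisection.} Pick $U_0=U,U_1,U_2,\dots$ in $\U$ with $U_{n+1}U_{n+1}\subset U_n$. For a function $\varphi:X\to[0,1]$ put $M_n\varphi(x)=\sup\{\varphi(y):y\in B(x;U_n)\}$, so that
$$\varphi\le M_{n+1}\varphi\le M_{n+1}M_{n+1}\varphi\le M_n\varphi .$$
Let $g_0$ be the characteristic function of the open set $W=X\setminus\overline{B(A;U)}$, and define
\begin{equation}\label{rec}
g_{n+1}=\tfrac12(g_n+M_{n+1}g_n),\qquad h_n=M_ng_n .
\end{equation}
The supremum of a sum is at most the sum of the suprema, so $h_{n+1}\le\frac12(M_{n+1}g_n+M_{n+1}M_{n+1}g_n)$. Hence
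\begin{equation}\label{key}
g_n\le g_{n+1}\le h_{n+1}\le\tfrac12(h_n+M_{n+1}g_n)\le h_n .
\end{equation}
Subtracting $g_{n+1}$ from both sides of the third inequality gives $h_{n+1}-g_{n+1}\le\frac12(h_n-g_n)$. Thus for each $x$ the intervals $[g_n(x),h_n(x)]$ are nested and have length at most $2^{-n}$. Let $g(x)$ be their common point. Then $g=h_0=0$ on $A$, $g=g_0=1$ on $W$, and for $y\in B(x;U_n)$ we have
\begin{equation}\label{step}
g(y)\le g_n(y)+2^{-n}\le h_n(x)+2^{-n}\le g(x)+2^{1-n}.
\end{equation}

{\em Regularization.} Let $f(x)=\sup_O\inf g(O)$, where $O$ runs over the open neighborhoods of $x$. This function is lower semicontinuous, $0\le f\le g$, and $f=1$ on $W$.

To check upper semicontinuity at $x$, take any $t>f(x)$ and any $n$. Every neighborhood of $x$ meets the set $C=\{y:g(y)<t\}$, so by normality $\overline{B(C;U_n)}$ is a neighborhood of $x$. By \eqref{step}, $g<t+2^{1-n}$ on $B(C;U_n)$. By the definition of $f$, it follows that $f\le t+2^{1-n}$ on $\overline{B(C;U_n)}$. This bound can be made arbitrarily close to $f(x)$, so $f$ is continuous.

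Finally, $f$ vanishes on $A$, and $f^{-1}\big([0,1)\big)$ is an open subset of $X\setminus W=\overline{B(A;U)}$.
\end{proof}

For completeness we derive the consequences for separation axioms, along the lines of \cite{BR}.

\begin{definition}
A space $X$ is {\em regular} (respectively, {\em semiregular}) if each neighborhood of each point $x$ contains $\overline O$ (respectively, $\overline O^\circ$) for some neighborhood $O$ of $x$. It is {\em completely regular} if each neighborhood of each point $x$ contains $f^{-1}\big([0,1)\big)$ for some continuous $f:X\to[0,1]$ with $f(x)=0$. It is {\em semi-Hausdorff} if for all $x\ne y$ some neighborhood $O$ of $x$ has $y\notin\overline O^\circ$. It is {\em functionally Hausdorff} if continuous real functions separate its points.
\end{definition}

\begin{theorem}\label{equi}
For a normally quasi-uniformizable space:
\begin{enumerate}
\item semiregularity, regularity and complete regularity are equivalent;
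\item the semi-Hausdorff, Hausdorff and functionally Hausdorff properties are equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
In any space, each property in either list implies those before it. Conversely, a neighborhood $O$ of a point $x$ contains a ball $B(x;U)$ of a generating normal quasi-uniformity. Theorem~\ref{main} with $A=\{x\}$ gives a continuous $f:X\to[0,1]$ such that $f(x)=0$ and $f=1$ outside $\overline O^\circ$. So in each list the first property implies the last.
\end{proof}

\begin{corollary}
The completely regular spaces are exactly the semiregular normally quasi-uniformizable spaces.
\end{corollary}

\begin{proof}
One inclusion is contained in Theorem~\ref{equi}. A completely regular space is semiregular, and its topology is generated by the uniformity $\U$ with subbase $\{(x,y):|f(x)-f(y)|<1\}$, where $f$ runs over the continuous real functions. Given $U\in\U$, take $V\in\U$ with $V^{-1}V\subset U$. If $x\in\overline C$, then $B(x;V)$ contains a point $c\in C$, and $B(x;V)\subset B(c;V^{-1}V)\subset B(C;U)$. So $\U$ is normal.
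\end{proof}

We turn to topological algebra. A {\em topological monoid} is a monoid $S$ with a topology for which multiplication is jointly continuous. It has {\em open shifts} if all the maps $x\mapsto axb$ are open. A {\em paratopological group} is a topological monoid which is a group; its shifts are homeomorphisms, hence open. For an open neighborhood $V$ of the unit $e\in S$ put
$$L_V=\{(x,y):y\in xV\},\qquad R_V=\{(x,y):y\in Vx\}.$$
If $V'V'\subset V$, then $L_{V'}L_{V'}\subset L_V$ and $R_{V'}R_{V'}\subset R_V$. So these two families are bases of quasi-uniformities $\mathcal L$ and $\mathcal R$.

\begin{proposition}[\cite{BR}]\label{LR}
If a topological monoid $S$ has open shifts, then $\mathcal L$ and $\mathcal R$ are normal and generate its topology.
\end{proposition}

\begin{proof}
The balls $B(x;L_V)=xV$ are open, and they form a base at $x$ because $v\mapsto xv$ is continuous. For $C\subset S$ the set $\overline C\,V$ is open, and continuity of right shifts gives $\overline C\subset\overline C\,V\subset\overline{CV}=\overline{B(C;L_V)}$. The argument for $\mathcal R$ is symmetric.
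\end{proof}

\begin{theorem}
Let $A$ be a subset of a topological monoid $S$ with open shifts, and let $V$ be a neighborhood of $e$. Then some continuous $f:S\to[0,1]$ equals $0$ on $A$ and equals $1$ outside $\overline{AV}^\circ\cap\overline{VA}^\circ$.
\end{theorem}

\begin{proof}
We may assume that $V$ is open. Take the maximum of the two functions that Theorem~\ref{main} provides for $L_V\in\mathcal L$ and $R_V\in\mathcal R$.
\end{proof}

Proposition~\ref{LR} and Theorem~\ref{equi} now give the result in our title.

\begin{corollary}\label{groups}
Let $S$ be a paratopological group or, more generally, a topological monoid with open shifts. If $S$ is semiregular (in particular, regular), then it is completely regular. If $S$ is semi-Hausdorff (in particular, Hausdorff), then it is functionally Hausdorff.
\end{corollary}

\begin{remark}\label{direct}
Corollary~\ref{groups} needs neither normality nor the regularization step. Given a neighborhood $O$ of a point $a\in S$, choose open neighborhoods $V_n$ of $e$ with $aV_0\subset O$ and $V_{n+1}V_{n+1}\subset V_n$. Run the bisection with $A=\{a\}$ and $U_n=L_{V_n}$, that is, with
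$$M_n\varphi(x)=\sup_{v\in V_n}\varphi(xv).$$
Being a supremum of right translates, $M_n\varphi$ is lower semicontinuous whenever $\varphi$ is. Hence all $g_n$ and their supremum $g$ are lower semicontinuous. By \eqref{step}, $g\le g(x)+2^{1-n}$ on the neighborhood $xV_n$ of $x$. So $g$ itself is continuous. It vanishes at $a$ and equals $1$ outside $\overline O$, hence also outside $\overline O^\circ$.
\end{remark}

\begin{remark}
The proof of Theorem~\ref{main} works for any lower semicontinuous $g_0:X\to[0,1]$. It then inserts a continuous function $f$ with $g_0\le f\le M_0g_0$. Indeed, $g_0\le g\le M_0g_0$, and $f$ is the largest lower semicontinuous function below $g$.
\end{remark}

\begin{remark}\label{credit}
The regularization step is an idea of Banakh and Ravsky: it is the passage to closures in \cite{BR}, and the passage from the distance function $d_A$ to $\overline d_A$ in \cite[\S1.3]{BR2}. Functions with a property like \eqref{step} are classically obtained from the metrization lemma \cite[Lemma 6.12]{Kel}, which rests on an induction over chains of points. The bisection makes that lemma unnecessary here. Urysohn's scale is still implicit in it, since $g_n$ takes values in $2^{-n}\mathbb Z$, but the level sets never have to be named or compared.

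The closest use of midpoints that we know is the proof of the classical Urysohn Lemma in the Lean library mathlib \cite{ML}. It averages over a binary tree of pairs of sets and proves continuity by a separate induction. Here there is a single sequence of functions, and \eqref{key} gives both its convergence and the estimate \eqref{step}. Averaging an operator with the identity is also familiar from fixed point theory \cite{Kra}. We have not seen the recursion \eqref{rec} used to construct Urysohn functions before.
\end{remark}

\end{document}
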